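\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\elll}{\ell\ell}
\newcommand{\ux}{\underline{x}}

\begin{document}

\title[An elementary proof of trivial vanishing]{An elementary proof of trivial vanishing\\ for rings of small multiplicity}
\author{Claude}
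\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyle and Monta\~no gave two numerical conditions on a Cohen-Macaulay local ring under which Tor and Ext can vanish in all large degrees only for trivial reasons. We give a short elementary proof of their theorem that treats both conditions at once. It also shows that their generalized Golod hypothesis is unnecessary: trivial vanishing holds whenever the multiplicity $e$, the codimension $c$, and the Loewy length $\ell$ satisfy $e\ls 2c+\ell-4$. This bound is sharp for all $c\gs 2$ and $\ell\gs 3$. As an application, the Auslander-Reiten conjecture holds when $e\ls 2c$.
\end{abstract}

\keywords{Cohen-Macaulay rings, Betti numbers, vanishing of Tor and Ext, Loewy length.}
\subjclass[2020]{13D07, 13D02, 13H10, 13H15.}

\maketitle

\section{Introduction}

Fix a Cohen-Macaulay (CM) local ring $(R,\fm,k)$. This note is about two properties that $R$ may have, in which $M$ and $N$ range over the finitely generated $R$-modules.
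\begin{enumerate}
\item[(T)] If $\Tor_i^R(M,N)=0$ for $i\gg0$, then one of $M$, $N$ has finite projective dimension.
\item[(E)] If $\Ext^i_R(M,N)=0$ for $i\gg0$, then the projective dimension of $M$ or the injective dimension of $N$ is finite.
\end{enumerate}
A ring with both properties is said to satisfy \emph{trivial vanishing} (\cite{JS}, \cite{LM}). Hypersurfaces do, by work of Huneke and Wiegand (\cite{HW}) and of Miller (\cite{Mi}), and so do Golod rings, by work of Jorgensen (\cite{Jo}). Complete intersections of codimension at least two do not (\cite{AB}).

Write $e$ for the multiplicity of $R$, $c$ for its codimension, and $\ell$ for its Loewy length (see Definition \ref{reduction}). Huneke, \c{S}ega, and Vraciu studied Artinian rings with $e\ls 2c+\ell-4$, and proved (T) for them under the extra assumption $\fm^3=0$ or $\fm^2M=0$ (\cite[3.1]{HSV}). Lyle and Monta\~no proved trivial vanishing under the same inequality when $R$ is generalized Golod in the sense of \cite{Av}, and under inequality (1) below for every CM local ring (\cite[Theorem A]{LM}). Further criteria for generalized Golod rings were found by Shekhar and Gupta (\cite{SG}).

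Our aim is to give a simple proof of the theorem of Lyle and Monta\~no. The proof makes no use of the generalized Golod hypothesis, so it yields the following stronger statement; see Theorem \ref{main}.

\begin{thma}
A CM local ring of multiplicity $e$, codimension $c$, and Loewy length $\ell$ satisfies trivial vanishing in each of the following cases.
\begin{enumerate}
\item[$(1)$] $e<\frac{4c+2\ell-1-\sqrt{8c+4\ell-3}}{2}$.
\item[$(2)$] $e\ls 2c+\ell-4$.
\end{enumerate}
\end{thma}

The argument runs as follows. After passing to an Artinian ring, let $b$ be the largest number of generators required by an ideal contained in $\fm^2$. In both cases $b\ls c-2$. Counting generators gives two inequalities between Betti numbers,
\[
c\beta_n\ls\beta_{n+1}+b\beta_{n-1}
\qquad\text{and}\qquad
\beta_{n+1}(M)\beta_{n+1}(N)\ls b\,\beta_n(M)\beta_n(N).
\]
The first holds for every module, and the second holds for large $n$ when Tor eventually vanishes. By the first, the integers $\beta_{n+1}-b\beta_n$ of a non-free module are strictly increasing. So they are eventually positive, and by the second inequality this cannot happen for both $M$ and $N$.

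Neither inequality is new. The first, together with the estimate for $b$, is due to Gasharov and Peeva (\cite[2.1 and proof of 2.2]{GP}), and the second is taken from the proof of \cite[4.1(2)]{LM}. Each takes a few lines, and we prove them here. What we add is the use of the sequence $\beta_{n+1}-b\beta_n$ in place of the limiting behavior of the ratios $\beta_{n+1}/\beta_n$. In \cite{LM}, case (2) requires these ratios to converge, which is a theorem of Sun (\cite{Su}) resting on Avramov's rationality theorem for Poincar\'e series (\cite{Av}). The proof there also uses a growth theorem of Peeva (\cite{Pe}) and the known results in codimension at most two. Case (1) is proved separately, from an estimate of Jorgensen and Leuschke (\cite{JL}). None of these results is needed below.

The same two inequalities describe what happens one step past the bound. The first assertion of the next theorem is \cite[4.3(1),(2)]{LM} with the generalized Golod hypothesis removed; see Theorem \ref{boundary} and Example \ref{sharp}.

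\begin{thmb}
If $e\ls 2c+\ell-3$, then \textup{(T)} and \textup{(E)} hold with ``bounded Betti numbers'' and ``bounded Bass numbers'' in place of finite projective and injective dimension. For all $c\gs2$ and $\ell\gs3$ there is an Artinian local ring with $e=2c+\ell-3$ over which trivial vanishing fails.
\end{thmb}

The Auslander-Reiten conjecture (\cite{AR}) predicts that $M$ is free whenever $\Ext_R^i(M,M\oplus R)=0$ for all $i>0$. It is proved in \cite[Theorem C]{LM} for $e\ls\frac74c+1$. Feeding Theorem A into that proof gives a better bound; see Theorem \ref{ARthm}.

\begin{thmc}
CM local rings with $e\ls 2c$ satisfy the Auslander-Reiten conjecture.
\end{thmc}

Section \ref{prelim} fixes notation and estimates $b$. Section \ref{passage} reduces both (T) and (E) to a question about Tor over an Artinian ring. Theorems A and B are proved in Section \ref{results}, and Theorem C in Section \ref{ARsection}.

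\section{Notation and preliminaries}\label{prelim}

Rings are commutative and Noetherian. Modules are finitely generated, except for the terms of injective resolutions. For a module $M$ over a local ring $(R,\fm,k)$, we write $\lambda(M)$ for its length, $\mu(M)$ for its minimal number of generators, and $\Omega_nM$ for the $n$th syzygy in its minimal free resolution. Its Betti and Bass numbers are
\[
\beta_n^R(M)=\dim_k\Tor_n^R(k,M)=\mu(\Omega_nM)
\qquad\text{and}\qquad
\mu_R^n(M)=\dim_k\Ext_R^n(k,M).
\]
The projective dimension of $M$ is finite if and only if $\beta^R_n(M)=0$ for some $n$, equivalently for all large $n$. Its injective dimension is finite if and only if $\mu_R^n(M)=0$ for all large $n$ (\cite[1.3.2, 3.1.14]{BH}). The function $\mu$ is subadditive on short exact sequences and multiplicative on tensor products.

The multiplicity of $R$ is denoted by $e(R)$, and $\codim(R)=\mu(\fm)-\dim R$. The Loewy length of an Artinian local ring $(A,\fn)$ is $\elll(A)=\min\{i\mid \fn^i=0\}$. In higher dimension we use the convention of \cite{LM}.

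\begin{definition}\label{reduction}
Let $R$ be a CM local ring and let $S=R[X]_{\fm R[X]}$; if $k$ is infinite one may take $S=R$ instead. An \emph{Artinian reduction} of $R$ is a ring $A=S/J$, where $J$ is a minimal reduction of $\fm S$. The \emph{Loewy length} $\elll(R)$ is the largest value of $\elll(A)$ among these rings.
\end{definition}

Since $S$ has infinite residue field, $J$ is generated by a maximal $S$-regular sequence that is part of a minimal generating set of $\fm S$, and
\begin{equation}\label{invariants}
\lambda(A)=e(R),\qquad \codim(A)=\codim(R).
\end{equation}
For these standard facts see \cite[Sections 8.3, 8.4, and 11.2]{HS}.

\begin{definition}
For an Artinian local ring $(A,\fn)$, set
\[
b(A)=\max\{\mu(I)\mid I\text{ is an ideal contained in }\fn^2\}.
\]
\end{definition}

The next lemma is a form of an estimate of Gasharov and Peeva.

\begin{lemma}[{cf. \cite[2.1]{GP}}]\label{generators}
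Let $(A,\fn)$ be an Artinian local ring of length $e$, codimension $c$, and Loewy length $\ell$.
\begin{enumerate}
\item[$(1)$] $b(A)\ls e-c-\ell+2$.
\item[$(2)$] Every submodule $L$ of $\fn^2A^r$ satisfies $\mu(L)\ls b(A)\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take an ideal $I\subseteq\fn^2$ and consider the chain $\fn^2\supseteq I\supseteq\fn I\supseteq0$. The middle quotient is killed by $\fn$, and the other two have total length
\[
t=\lambda(\fn^2)-\mu(I)=e-1-c-\mu(I).
\]
A module of length $s$ is killed by $\fn^s$, so $\fn^{t+1}\fn^2=0$. Thus $\ell\ls t+3$, that is, $\mu(I)\ls e-c-\ell+2$.

For (2), project $L$ onto the last coordinate. The image is an ideal contained in $\fn^2$ and the kernel is a submodule of $\fn^2A^{r-1}$, so the claim follows by induction on $r$.
\end{proof}

\section{Trivial vanishing and Artinian reductions}\label{passage}

This section contains the change of rings. In \cite[Section 3]{LM}, property (E) is deduced from (T) by means of completion, canonical modules, and maximal Cohen-Macaulay approximations. For our purposes the standard device of truncating a resolution is enough, and it handles Tor and Ext together.

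\begin{prop}\label{reduce}
Let $R$ be a CM local ring of dimension $d$, let $A$ be an Artinian reduction of $R$, and let $M$ and $N$ be $R$-modules. There are $A$-modules $M'$, $N'$, and $N''$ with the following properties.
\begin{enumerate}
\item[$(1)$] For all $i\gs1$,
\[
\beta_i^A(M')=\beta_{i+d}^R(M),\qquad \beta_i^A(N')=\beta_{i+d}^R(N),\qquad \beta_i^A(N'')=\mu_R^{i+d}(N).
\]
\item[$(2)$] If $\Tor_i^R(M,N)=0$ for $i\gg0$, then $\Tor_i^A(M',N')=0$ for $i\gg0$.
\item[$(3)$] If $\Ext^i_R(M,N)=0$ for $i\gg0$, then $\Tor_i^A(M',N'')=0$ for $i\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $S$ of Definition \ref{reduction} is flat over $R$, with maximal ideal $\fm S$ and dimension $d$. Extending scalars to $S$ therefore preserves Betti numbers, Bass numbers, and the vanishing of Tor and Ext. So we may assume $A=R/(\ux)$ for a regular sequence $\ux=x_1,\dots,x_d$. Let $E$ be the injective hull of $k$ over $A$, and write $(-)^\vee=\Hom_A(-,E)$.

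Let $G$ be the minimal free resolution of $N$ and $I$ its minimal injective resolution. Since $A$ has projective dimension $d$ over $R$, the complexes $A\otimes_RG$ and $\Hom_R(A,I)$ are exact in degrees above $d$. Their parts in degrees $\gs d$ are thus a free resolution of the $A$-module $N'=A\otimes_R\Omega_dN$ and an injective resolution of some $A$-module $Z$, respectively. The module $Z$ is finitely generated, because it lies in $\Hom_R(A,I^d)\cong E^{\mu^d_R(N)}$. Set $N''=Z^\vee$.

For every $A$-module $L$ we have $L\otimes_A(A\otimes_RG)\cong L\otimes_RG$ and $\Hom_A(L,\Hom_R(A,I))\cong\Hom_R(L,I)$. Together with Matlis duality this gives, for $i\gs1$,
\begin{equation}\label{shift}
\begin{aligned}
\Tor_i^A(L,N')&\cong\Tor^R_{i+d}(L,N),\\
\Tor_i^A(L,N'')&\cong\Ext_A^i(L,Z)^\vee\cong\Ext_R^{i+d}(L,N)^\vee.
\end{aligned}
\end{equation}
Taking $L=k$ proves (1) for $N'$ and $N''$, and in the same way for $M'=A\otimes_R\Omega_dM$.

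The module $\Omega_dM$ is zero or maximal Cohen-Macaulay. Hence the quotients $W_j=\Omega_dM/(x_1,\dots,x_j)\Omega_dM$ fit into exact sequences
\[
0\to W_{j-1}\xrightarrow{x_j}W_{j-1}\to W_j\to0.
\]
It follows that eventual vanishing of $\Tor^R(-,N)$, or of $\Ext_R(-,N)$, passes from $M$ to $W_0=\Omega_dM$ and then to $W_d=M'$. Taking $L=M'$ in \eqref{shift} proves (2) and (3).
\end{proof}

\section{Main results}\label{results}

We start with the two inequalities from the introduction. Part (1) comes from the proof of \cite[2.2]{GP}, and part (2) from the proof of \cite[4.1(2)]{LM}.

\begin{lemma}\label{two}
Let $(A,\fn)$ be an Artinian local ring, with $c=\codim(A)$ and $b=b(A)$. Let $M$ and $N$ be $A$-modules and let $n\gs1$.
\begin{enumerate}
\item[$(1)$] $c\beta_n(M)\ls\beta_{n+1}(M)+b\beta_{n-1}(M)$.
\item[$(2)$] If $\Tor^A_{2n+2}(M,N)=0$, then $\beta_{n+1}(M)\beta_{n+1}(N)\ls b\,\beta_n(M)\beta_n(N)$.
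\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $G$ be the minimal free resolutions of $M$ and $N$. By minimality there is an exact sequence
\[
0\to\Omega_{n+1}M\to\fn F_n\to\fn\,\Omega_nM\to0,
\]
and $\fn\,\Omega_nM\subseteq\fn^2F_{n-1}$. As $\mu(\fn F_n)=c\beta_n(M)$, Lemma \ref{generators}(2) gives (1).

For (2), consider the natural maps
\[
\Omega_{n+1}M\otimes_A\Omega_{n+1}N\longrightarrow F_n\otimes_A\Omega_{n+1}N\longrightarrow F_n\otimes_AG_n.
\]
The first has kernel $\Tor_1^A(\Omega_nM,\Omega_{n+1}N)\cong\Tor^A_{2n+2}(M,N)=0$, and the second is injective because $F_n$ is free. The image of the composite lies in $\fn^2(F_n\otimes_AG_n)$, and its source needs $\beta_{n+1}(M)\beta_{n+1}(N)$ generators. Apply Lemma \ref{generators}(2) again.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{artinian}
Let $A$ be an Artinian local ring with $b(A)\ls\codim(A)-2$. Then $A$ has property \textup{(T)}.
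\end{prop}

\begin{proof}
Write $b=b(A)$ and $c=\codim(A)$. Let $M$ have infinite projective dimension and set $\delta_n=\beta_{n+1}(M)-b\beta_n(M)$. By Lemma \ref{two}(1),
\[
\delta_n-\delta_{n-1}=\beta_{n+1}(M)+b\beta_{n-1}(M)-(b+1)\beta_n(M)\gs(c-b-1)\beta_n(M)\gs1
\]
for all $n\gs1$. Hence $\delta_n>0$ for $n\gg0$. If $N$ also has infinite projective dimension, the same applies to it, so for $n\gg0$
\[
\beta_{n+1}(M)\beta_{n+1}(N)>b^2\beta_n(M)\beta_n(N)\gs b\,\beta_n(M)\beta_n(N).
\]
By Lemma \ref{two}(2), $\Tor^A_{2n+2}(M,N)\neq0$ for all these $n$.
\end{proof}

It remains to translate the numerical hypotheses.

\begin{thm}\label{main}
Let $R$ be a CM local ring with $e=e(R)$, $c=\codim(R)$, and $\ell=\elll(R)$. Each of the following inequalities implies that $R$ satisfies trivial vanishing.
\begin{enumerate}
\item[$(1)$] $e<\frac{4c+2\ell-1-\sqrt{8c+4\ell-3}}{2}$.
\item[$(2)$] $e\ls2c+\ell-4$.
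\end{enumerate}
\end{thm}

\begin{proof}
Choose an Artinian reduction $(A,\fn)$ of Loewy length $\ell$. By \eqref{invariants} it has length $e$ and codimension $c$. By Proposition \ref{reduce}, property (T) for $A$ implies both (T) and (E) for $R$. So by Proposition \ref{artinian} it is enough to check that $b(A)\ls c-2$. In case (2) this is immediate from Lemma \ref{generators}(1).

In case (1), put $q=2c+\ell-1-e$. The hypothesis reads $\sqrt{4q+4e+1}<2q+1$, which gives $q>\sqrt e\gs1$. If $q\gs3$ we are in case (2). Otherwise $q=2$ and $e=2c+\ell-3\ls3$. If $\fn$ were principal we would have $e=\ell$, and so $2c=3$. Therefore $c\gs2$, which forces $\ell\ls2$. Then $\fn^2=0$ and $b(A)=0\ls c-2$.
\end{proof}

This completes the proof of Theorem A. We turn to the first multiplicity that (2) excludes.

\begin{thm}\label{boundary}
With the notation of Theorem \ref{main}, suppose $e\ls2c+\ell-3$. Let $M$ and $N$ be $R$-modules, and suppose the Betti numbers of $M$ are unbounded.
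\begin{enumerate}
\item[$(1)$] If $\Tor_i^R(M,N)=0$ for $i\gg0$, then the Betti numbers of $N$ are bounded.
\item[$(2)$] If $\Ext^i_R(M,N)=0$ for $i\gg0$, then the Bass numbers of $N$ are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{reduce}, applied to an Artinian reduction of Loewy length $\ell$, it suffices to prove (1) when $R$ is Artinian. Then $b=b(R)\ls c-1$ by Lemma \ref{generators}(1), so Lemma \ref{two}(1) yields
\[
\beta_{n+1}(M)-\beta_n(M)\gs b\big(\beta_n(M)-\beta_{n-1}(M)\big)\qquad\text{for }n\gs1.
\]
If $b=0$, Lemma \ref{two}(2) shows that $\beta_n(N)=0$ for $n\gg0$. Suppose $b\gs1$, and choose $s\gs1$ with $\beta_s(M)>\beta_{s-1}(M)$. Then $\beta_n(M)\gs\beta_n(M)-\beta_{n-1}(M)\gs b^{n-s}$ for $n\gs s$. On the other hand, iterating Lemma \ref{two}(2) gives a constant $C$ with $\beta_n(M)\beta_n(N)\ls Cb^n$ for $n\gg0$. Hence $\beta_n(N)\ls Cb^s$ for $n\gg0$.
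\end{proof}

\subsection{Examples}
The rings below show that the bound in Theorem \ref{main}(2) cannot be raised for any $c\gs2$ and $\ell\gs3$. They have embedded deformations, a known obstruction to trivial vanishing (\cite[4.2]{Se}), but the failure is easy to verify directly. The ring with $c=2$ and $\ell=4$ appears, with a similar pair of modules, in \cite[Theorem 0.3]{BM}.

\begin{example}\label{sharp}
Fix a field $k$ and integers $c\gs2$ and $\ell\gs3$. In the reduced ring $Q=k[[x_1,\dots,x_c]]/(x_ix_j\mid i\ne j)$, the elements
\[
y=x_1+x_2+\dots+x_c\qquad\text{and}\qquad z=x_1^{\ell-2}+x_2+\dots+x_c
\]
lie in no minimal prime, so they are non-zerodivisors. Their product is $f=x_1^{\ell-1}+x_2^2+\dots+x_c^2$. Let $R=Q/fQ$, a ring of embedding dimension $c$. Since $fQ=kf+(x_1^\ell,x_2^3,\dots,x_c^3)$, a $k$-basis of $R$ is
\[
1,\ x_1,\ \dots,\ x_1^{\ell-2},\qquad x_2,\ x_2^2,\ \dots,\ x_c,\ x_c^2.
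\]
Thus $R$ is Artinian and $e(R)=2c+\ell-3$. Also $\fm^\ell=0$ and $x_1^{\ell-1}=-(x_2^2+\dots+x_c^2)\neq0$, so $\elll(R)=\ell$.

The modules $M=R/yR$ and $N=R/(x_2,\dots,x_c)\cong k[x_1]/(x_1^{\ell-1})$ are not free, so they have infinite projective dimension. Because $y$ and $z$ are non-zerodivisors of $Q$, the complex
\[
\cdots\xrightarrow{z}R\xrightarrow{y}R\xrightarrow{z}R\xrightarrow{y}R\to0
\]
resolves $M$. On $N$ the elements $y$ and $z$ act as $x_1$ and $x_1^{\ell-2}$, and the kernel of each is the image of the other. Hence $\Tor_i^R(M,N)=0$ for all $i>0$.
\end{example}

\section{The Auslander-Reiten conjecture}\label{ARsection}

We close with the proof of Theorem C, which follows the plan of \cite[5.3]{LM}. For $c\gs1$ we have $\frac74c+1<2c+1$, so every non-regular ring with $e\ls\frac74c+1$ is covered. Rings of small Loewy length are handled by a theorem of Huneke, \c{S}ega, and Vraciu.

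\begin{thm}[{\cite[4.1(1)]{HSV}}]\label{cube}
Let $(A,\fn)$ be an Artinian local ring with $\fn^3=0$. An $A$-module $L$ is free provided that $\Ext_A^i(L,L\oplus A)$ vanishes for four consecutive integers $i\gs2$.
\end{thm}

\begin{thm}\label{ARthm}
Let $R$ be a CM local ring with $e(R)\ls2\codim(R)$, and let $M$ be an $R$-module. If $\Ext_R^i(M,M\oplus R)=0$ for $i\gg0$, then the projective dimension of $M$ is finite. If the vanishing holds for all $i>0$, then $M$ is free.
\end{thm}

\begin{proof}
Suppose first that $\elll(R)\gs4$. Then Theorem \ref{main}(2) applies, so $M$ has finite projective dimension or $M\oplus R$ has finite injective dimension. In the second case $R$ is Gorenstein, and over a Gorenstein ring finite injective dimension implies finite projective dimension.

Now suppose $\elll(R)\ls3$. As in the proof of Proposition \ref{reduce}, we may assume that $R$ has an Artinian reduction $A=R/(\ux)$. Set $d=\dim R$, $W=\Omega_dM$, and $M'=W/\ux W$. Long exact sequences show that $\Ext^i_R(W,W\oplus R)$, and then $\Ext^i_R(W,M'\oplus A)$, vanish for $i\gg0$. Since $W$ is zero or maximal Cohen-Macaulay, the latter module is isomorphic to $\Ext_A^i(M',M'\oplus A)$. By Theorem \ref{cube} the $A$-module $M'$ is free, so $\beta^R_{d+1}(M)=\beta_1^A(M')=0$.

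Finally, if $M\neq0$ has finite projective dimension $p$, then $\Ext_R^p(M,R)\neq0$ by Nakayama's lemma. Vanishing for all $i>0$ therefore forces $p=0$.
\end{proof}

\end{document}
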